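\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[bookmarks=false]{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{mthm}{Theorem}
\renewcommand{\themthm}{\Alph{mthm}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\Rh}{\mathcal{R}_{hyp}}
\newcommand{\eps}{\varepsilon}
\newcommand{\id}{\operatorname{id}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\gr}{\operatorname{gr}}

\begin{document}

\title[A short proof of unique stable decomposition]
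{A short proof of unique stable decomposition for non-Schmidt equivalence relations}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Spaas proved that a countable ergodic p.m.p.\ equivalence relation with no non-trivial central sequences in its full group is determined up to stable isomorphism, among non-stable relations, by its product with the hyperfinite relation. We give a short measure-theoretic proof. Random subproducts in the full group replace the spectral gap and maximality arguments, and an average over a compact group replaces intertwining theory.
\end{abstract}

\maketitle

\section{Introduction and statement of the main result}

Let $\cR$ be a countable probability measure preserving (p.m.p.) equivalence relation on a standard probability space $(X,\mu)$, which as usual is taken to be non-atomic. Its \textit{full group} $[\cR]$ consists of the Borel bijections of $X$ that send each point into its own class, taken modulo null sets. For $S,T\in[\cR]$ we write
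\[
\supp S=\{x\in X\mid Sx\neq x\},\qquad d(S,T)=\mu(\{x\in X\mid Sx\neq Tx\}).
\]

Write $\Rh$ for the ergodic hyperfinite p.m.p.\ equivalence relation. An ergodic relation $\cR$ is \textit{stable} if $\cR\cong\cR\times\Rh$, a property introduced by Jones and Schmidt \cite{JS87}. Two ergodic relations are \textit{stably isomorphic} if they have isomorphic restrictions to sets of positive measure, the measures being normalized. Stably isomorphic relations have isomorphic products with $\Rh$, and the uniqueness problem for stable decompositions asks when the converse holds for non-stable relations. It is modeled on Popa's theorem on McDuff decompositions of II$_1$ factors \cite[Theorem~5.1]{Po07}. Ioana and Spaas \cite[Theorem~G]{IS19} obtained uniqueness when one of the relations is strongly ergodic. Spaas \cite{Sp23} then obtained it when one of them fails the following property.

\begin{definition}[cf.\ \cite{Sc87,KTD20}]\label{def:Schmidt}
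A sequence $(T_n)_n$ in $[\cR]$ is \textit{central} if $d(T_nS,ST_n)\to0$ for each $S\in[\cR]$. An ergodic relation $\cR$ is \textit{Schmidt} if $[\cR]$ contains a central sequence with $\liminf_n\mu(\supp T_n)>0$.
\end{definition}

The purpose of this note is to give a short proof of his theorem.

\begin{mthm}[{Spaas, \cite[Theorem~A]{Sp23}}]\label{mthm}
Let $\cR_1$ and $\cR_2$ be countable ergodic p.m.p.\ equivalence relations with $\cR_1\times\Rh\cong\cR_2\times\Rh$, and assume that $\cR_1$ is not Schmidt. Then one of the following holds.
\begin{enumerate}
\item The relation $\cR_2$ is not Schmidt and is stably isomorphic to $\cR_1$.
\item The relation $\cR_2$ is stable, so that $\cR_2\cong\cR_2\times\Rh\cong\cR_1\times\Rh$.
\end{enumerate}
\end{mthm}

The only earlier proof we know of is the one in \cite{Sp23}. We keep its division into three steps, and give a different argument for each.

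The first step says that central sequences in $[\cR_1\times\Rh]$ asymptotically fix the first coordinate. In \cite[Lemmas~4.1 and~4.3]{Sp23} this is deduced from a spectral gap inequality, whose proof involves passing to corners, a maximality argument, and Marrakchi's local characterization of stability \cite{Ma18}. None of these is needed here. As in \cite{Ma18,Sp23}, we slice an element of $[\cR_1\times\Rh]$ into partial isomorphisms of $\cR_1$. Our observation is that the slices starting from one fixed value of the second coordinate can be merged all at once. We close up each slice to an element of $[\cR_1]$, and multiply a random selection of these elements. Errors in commutation at most add up, while every point moved by some slice is moved by the product with probability at least $1/2$ (Proposition~\ref{prop:central}). The latter fact is the random subproduct lemma of Babai, Luks and Seress \cite{BLS97}, from computational group theory.

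The second step says that $\cR_2$ is stable if it is Schmidt. Both proofs produce asymptotically invariant sets that are moved by a given central sequence, and then apply the criterion of Jones and Schmidt. In \cite[Lemma~4.4]{Sp23}, the central sequence is perturbed fiber by fiber, and a measurable field of sets is built by averaging over the orderings of a partition. We use a single fiber and the parity of a random set of binary digits (Lemma~\ref{lem:stable}).

The third step treats the case where neither relation is Schmidt. In \cite[Lemma~4.5 and Proposition~3.9]{Sp23} it rests on Popa's intertwining-by-bimodules, its version for equivalence relations \cite{Io12}, a bounded index result from \cite{DHI19}, and direct integrals of von Neumann algebras. Like \cite{IS19,Sp23}, we start from the tails of the hyperfinite factor. Averaging over a compact tail group shows that the first coordinates of the two decompositions are functions of each other on a set of positive measure (Lemma~\ref{lem:function}). These functions are the required stable isomorphism (Proposition~\ref{prop:iso}).

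Apart from standard facts about equivalence relations, the only result we quote is the criterion of Jones and Schmidt (Theorem~\ref{thm:JS}), which \cite{Sp23} uses as well. The further results of \cite{Sp23} on intertwining and diagonal actions are neither used nor reproved.

\subsection*{Organization of the paper}
Section~\ref{sec:prelim} fixes notation and recalls the stability criterion. Section~\ref{sec:products} gives a sufficient condition for factors of two product decompositions to be stably isomorphic. Section~\ref{sec:Schmidt} contains the three steps and the proof of Theorem~\ref{mthm}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Equivalence relations}
All equivalence relations below are countable and p.m.p. By \cite{FM77}, such a relation $\cR$ on $(X,\mu)$ is the orbit relation of a countable subgroup of $[\cR]$. The metric $d$ on $[\cR]$ is bi-invariant and separable. If $\cR$ is ergodic, then any two disjoint sets of equal measure are exchanged by an element of $[\cR]$ that fixes all other points. See \cite{Ke10} for these facts.

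The \textit{full pseudogroup} $[[\cR]]$ consists of the Borel injections $v$, defined on Borel subsets of $X$, whose graph $\gr v=\{(x,vx)\}$ lies in $\cR$. They preserve $\mu$. The measure
\[
\bar\mu(E)=\int_X\#\{x'\mid(x,x')\in E\}\,d\mu(x)
\]
on $\cR$ is invariant under $(x,x')\mapsto(x',x)$. For $v,w\in[[\cR]]$ we put $\rho(v,w)=\bar\mu(\gr v\,\Delta\,\gr w)$.

Let $K=\prod_\N\Z/2\Z$, with Haar measure $\nu$, and let $G=\bigoplus_\N\Z/2\Z\leq K$. By Dye's theorem \cite{Dy59}, we may take $\Rh$ to be the orbit relation of $G$ acting on $K$ by translation. We write
\[
K_n=\{y\in K\mid y_1=\dots=y_n=0\}.
\]
The subgroup $G\cap K_n$ is dense in $K_n$.

\begin{remark}
The convention that spaces are non-atomic only excludes relations on finite sets. Some such convention is needed in Theorem~\ref{mthm}: the transitive relation on two points has an abelian full group, so it literally satisfies Definition~\ref{def:Schmidt}, but it is not stable.
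\end{remark}

\subsection{Central sequences and stability}
The next lemma is well known, cf.\ \cite[Remark~3.3]{JS87}.

\begin{lemma}\label{lem:test}
Let $\cR$ be ergodic and generated by a countable group $\Gamma\leq[\cR]$. A sequence $(T_n)_n$ in $[\cR]$ is central if and only if
\begin{enumerate}
\item[(a)] $d(T_n\gamma,\gamma T_n)\to0$ for all $\gamma\in\Gamma$, and
\item[(b)] $\mu(T_nA\,\Delta\,A)\to0$ for all Borel sets $A\subset X$.
\end{enumerate}
\end{lemma}
\begin{proof}
A central sequence satisfies (a). Given $A$, let $S\in[\cR]$ exchange two halves of $A$ and fix all other points. Then $\supp(T_nST_n^{-1})=T_nA$, so $\mu(T_nA\,\Delta\,A)\leq d(T_nST_n^{-1},S)\to0$.

Conversely, let $S\in[\cR]$, and partition $X$ into sets $A_\gamma$ on which $S=\gamma$. We have $T_nSx=ST_nx$ whenever $x\in A_\gamma\cap T_n^{-1}A_\gamma$ and $T_n\gamma x=\gamma T_nx$. By (a) and (b), the measure of $A_\gamma\cap\{T_nS\neq ST_n\}$ thus tends to $0$ for each $\gamma$. Now sum over $\gamma$ and use dominated convergence.
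\end{proof}

\begin{corollary}\label{cor:product}
Let $\cR$ be ergodic, let $(T_n)_n$ be central in $[\cR]$, and let $g_n\in G\cap K_n$. Then the maps $(x,y)\mapsto(T_nx,y+g_n)$ form a central sequence in $[\cR\times\Rh]$.
\end{corollary}
\begin{proof}
Condition (a) holds for $\Gamma\times G$. Condition (b) holds for products of a Borel subset of $X$ with a cylinder in $K$, hence for all Borel sets by approximation.
\end{proof}

A sequence of Borel sets $A_n\subset X$ is \textit{asymptotically invariant} if $\mu(UA_n\,\Delta\,A_n)\to0$ for each $U\in[\cR]$.

\begin{theorem}[{\cite[Theorem~3.4]{JS87}}]\label{thm:JS}
An ergodic relation $\cR$ is stable if there are a central sequence $(T_n)_n$ in $[\cR]$ and an asymptotically invariant sequence $(A_n)_n$ such that $\liminf_n\mu(T_nA_n\,\Delta\,A_n)>0$.
\end{theorem}

\section{Comparing product decompositions}\label{sec:products}

\begin{notation}\label{not}
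For $i=1,2$, let $\cR_i$ and $\cS_i$ be ergodic relations on $(X_i,\mu_i)$ and $(Y_i,\nu_i)$, and suppose that $\cR_1\times\cS_1\cong\cR_2\times\cS_2$. We regard the two products as a single relation $\cR$ on a space $(Z,\lambda)$ with two systems of coordinates
\[
(p_i,q_i)\colon Z\to X_i\times Y_i,\qquad i=1,2.
\]
Each is a measure preserving Borel bijection onto an invariant conull Borel set, and carries $\cR$ onto the restriction of $\cR_i\times\cS_i$ to that set.
\end{notation}

\begin{proposition}\label{prop:iso}
In the setting of Notation~\ref{not}, suppose that there are Borel maps $f\colon X_1\to X_2$ and $f'\colon X_2\to X_1$ for which
\[
W=\{z\in Z\mid p_2(z)=f(p_1(z))\text{ and }p_1(z)=f'(p_2(z))\}
\]
has positive measure. Then $\cR_1$ and $\cR_2$ are stably isomorphic.
\end{proposition}
\begin{proof}
Let $B_i$ be the set of $x\in X_i$ for which the fiber $q_i(W\cap p_i^{-1}(x))$ has positive $\nu_i$-measure. By Fubini's theorem, $\lambda_i=(p_i)_*(\lambda|_W)$ is equivalent to $\mu_i|_{B_i}$. The definition of $W$ gives $f_*\lambda_1=\lambda_2$ and $f'_*\lambda_2=\lambda_1$. It also gives $f'f=\id$ on $B_1$ and $ff'=\id$ on $B_2$. Hence $f$ restricts to a measure class preserving bijection from $C_1=B_1\cap f^{-1}(B_2)$ onto $C_2=B_2\cap f'^{-1}(B_1)$, with inverse $f'$, and $\mu_i(C_i)=\mu_i(B_i)>0$.

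Let $x,x'\in C_1$ be $\cR_1$-equivalent. Their fibers have positive measure and $\cS_1$ is ergodic, so some point of the first fiber is $\cS_1$-equivalent to some point of the second. This gives $\cR$-equivalent points $z,z'\in W$ with $p_1(z)=x$ and $p_1(z')=x'$. Therefore $f(x)=p_2(z)$ and $f(x')=p_2(z')$ are $\cR_2$-equivalent. The same argument applies to $f'$, so $f$ carries $\cR_1|_{C_1}$ onto $\cR_2|_{C_2}$.

Finally, $f_*(\mu_1|_{C_1})$ and $\mu_2|_{C_2}$ are equivalent measures, both invariant under the ergodic relation $\cR_2|_{C_2}$. Their Radon--Nikodym derivative is invariant, hence constant. Thus $f$ preserves the normalized measures.
\end{proof}

\section{Non-Schmidt equivalence relations}\label{sec:Schmidt}

We begin with two lemmas valid for any relation $\cR$ on $(X,\mu)$. The first concerns the familiar operation of closing paths into cycles (compare the pre-cycles of \cite{LM14}).

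Given $v\in[[\cR]]$, draw an arrow from $x$ to $vx$ whenever $vx$ is defined. The components of the resulting graph on $X$ are cycles and paths, an isolated point counting as a path. The paths that are infinite in exactly one direction cover a null set, by Poincar\'e recurrence. Adding to each finite path an arrow from its last point to its first therefore defines an element $\bar v\in[\cR]$ that extends $v$. By construction,
\begin{equation}\label{eq:equivariant}
\overline{U^{-1}vU}=U^{-1}\bar vU\qquad\text{for all }U\in[\cR].
\end{equation}

\begin{lemma}\label{lem:close}
For all $v,w\in[[\cR]]$ we have $d(\bar v,\bar w)\leq2\rho(v,w)$.
\end{lemma}
\begin{proof}
Let $D=\{v\neq w\}$ and $D'=\{v^{-1}\neq w^{-1}\}$, where two partial maps agree at a point if both are undefined there or both take the same value. Each of $D$ and $D'$ has measure at most $\rho(v,w)$.

Suppose that $x\notin D$ and $\bar vx\neq\bar wx$. Then $v$ and $w$ are both undefined at $x$. Outside a null set, $x$ is thus the last point of a finite $v$-path $x,v^{-1}x,\dots,v^{-k}x=\bar vx$. This path meets $D'$, since otherwise it would also be the $w$-path ending at $x$, and we would have $\bar wx=\bar vx$. Send $x$ to the first point of $D'$ in this list. Different points $x$ lie on different paths, so this map is injective and belongs to $[[\cR]]$. Hence $d(\bar v,\bar w)\leq\mu(D)+\mu(D')$.
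\end{proof}

The second is the random subproduct lemma of \cite{BLS97}, applied to point stabilizers.

\begin{lemma}\label{lem:subproduct}
For any $S_1,\dots,S_k\in[\cR]$ there is $e\in\{0,1\}^k$ such that
\[
\mu\big(\supp(S_1^{e_1}\cdots S_k^{e_k})\big)\geq\tfrac12\,\mu(\supp S_1\cup\dots\cup\supp S_k).
\]
\end{lemma}
\begin{proof}
Take $x$ in the union, and let $j$ be the largest index with $S_jx\neq x$. Then $S_1^{e_1}\cdots S_k^{e_k}x=S_1^{e_1}\cdots S_j^{e_j}x$, and this point changes when $e_j$ alone is changed. So it differs from $x$ for at least half of all $e$. Integrate over $x$.
\end{proof}

We can now carry out the first step. The statement is essentially that of \cite[Lemma~4.3]{Sp23}.

\begin{proposition}\label{prop:central}
Let $\cR$ be an ergodic non-Schmidt relation on $(X,\mu)$, let $\cS$ be any relation on $(Y,\eta)$, and let $p\colon X\times Y\to X$ be the projection. Then every central sequence $(T_n)_n$ in $[\cR\times\cS]$ satisfies
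\[
(\mu\times\eta)(\{p\circ T_n\neq p\})\to0.
\]
\end{proposition}
\begin{proof}
Fix $\eps>0$. There are a finite set $F\subset[\cR]$ and $\delta>0$ such that, for all $S\in[\cR]$,
\begin{equation}\label{eq:nonSchmidt}
\ell(S):=\sum_{U\in F}d(S,U^{-1}SU)<\delta\quad\Longrightarrow\quad\mu(\supp S)\leq\eps.
\end{equation}
Otherwise, letting $F$ increase to a countable dense set and $\delta$ decrease to $0$, we would get a central sequence with supports of measure greater than $\eps$. Since $d$ is bi-invariant, $\ell(SS')\leq\ell(S)+\ell(S')$.

Let $T\in[\cR\times\cS]$ and write $T^U=(U\times\id)^{-1}T(U\times\id)$. For $y\in Y$, put
\[
a(y)=\mu(\{x\mid p(T(x,y))\neq x\}),\qquad
b(y)=\sum_{U\in F}\mu(\{x\mid T(x,y)\neq T^U(x,y)\}).
\]

\textbf{Claim.} If $4b(y)<\delta$, then $a(y)\leq2\eps$.

\textit{Proof of the Claim.} List the $\cS$-class of $y$ without repetition as $y^1,y^2,\dots$, and define the slices $v_i$ of $T$ by
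\[
v_ix=x'\iff T(x,y)=(x',y^i).
\]
As $T$ is injective, each $v_i$ lies in $[[\cR]]$. The corresponding slices of $T^U$ are $U^{-1}v_iU$. A point $x$ contributes two pairs in total to the sets $\gr v_i\,\Delta\,\gr(U^{-1}v_iU)$ if $T(x,y)\neq T^U(x,y)$, and none otherwise. By \eqref{eq:equivariant} and Lemma~\ref{lem:close}, it follows that
\[
\sum_i\ell(\bar v_i)\leq2\sum_{U\in F}\sum_i\rho(v_i,U^{-1}v_iU)=4b(y)<\delta.
\]
Every subproduct $S=\bar v_1^{\,e_1}\cdots\bar v_k^{\,e_k}$ thus has $\ell(S)<\delta$, and so $\mu(\supp S)\leq\eps$ by \eqref{eq:nonSchmidt}. Applying Lemma~\ref{lem:subproduct} for every $k$, we get $\mu(\bigcup_i\supp\bar v_i)\leq2\eps$. This union contains each $x$ with $p(T(x,y))\neq x$, which proves the Claim.

Since $a\leq1$, the Claim gives $a\leq2\eps+4b/\delta$ on $Y$. Integrating, we obtain
\[
(\mu\times\eta)(\{p\circ T\neq p\})\leq2\eps+\frac4\delta\sum_{U\in F}d(T,T^U).
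\]
For $T=T_n$ the last sum tends to $0$, and $\eps$ was arbitrary.
\end{proof}

In the next two lemmas we use Notation~\ref{not} with $\cS_1=\cS_2=\Rh$. We identify $Z$ with a conull subset of $X_2\times K$ by means of $(p_2,q_2)$, and extend $p_1$ and $q_1$ to Borel maps on all of $X_2\times K$. The first lemma is \cite[Lemma~4.4]{Sp23}.

\begin{lemma}\label{lem:stable}
If $\cR_1$ is not Schmidt and $\cR_2$ is Schmidt, then $\cR_2$ is stable.
\end{lemma}
\begin{proof}
Let $(T_n)_n$ be central in $[\cR_2]$ with $c=\liminf_n\mu_2(\supp T_n)>0$. By Corollary~\ref{cor:product}, $(T_n\times\id)_n$ is central in $[\cR]$, so Proposition~\ref{prop:central} shows that it asymptotically fixes $p_1$. After passing to a subsequence, we can therefore fix $y\in K$ such that $(x,y)\in Z$ for almost every $x$, and
\[
\mu_2(\{x\mid p_1(T_nx,y)\neq p_1(x,y)\})\to0.
\]
Define $\phi\colon X_2\to K$ by $\phi(x)=q_1(x,y)$, and denote its digits by $\phi_i\colon X_2\to\Z/2\Z$. As $(p_1,q_1)$ is injective on $Z$, we have
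\[
\liminf_n\mu_2(\{\phi\circ T_n\neq\phi\})\geq c.
\]
On the other hand, $\mu_2(\{\phi_i\circ T_n\neq\phi_i\})\to0$ for each fixed $i$, by Lemma~\ref{lem:test}(b). So we can choose $n_1<n_2<\cdots$ and $m_k>k$ such that the sets
\[
E_k=\{x\mid\phi_i(T_{n_k}x)\neq\phi_i(x)\text{ for some }k<i\leq m_k\}
\]
have measure at least $c/2$.

For $I\subset\{k+1,\dots,m_k\}$, let $A_I=\{x\mid\sum_{i\in I}\phi_i(x)=1\}$, the sum being taken in $\Z/2\Z$. If $x\in E_k$, then exactly half of the sets $I$ are such that $A_I$ separates $x$ from $T_{n_k}x$. Hence one of these sets $A_I$, which we call $A_k$, satisfies
\[
\mu_2(T_{n_k}A_k\,\Delta\,A_k)\geq c/4.
\]

Finally, let $U\in[\cR_2]$. For almost every $x$, the points $(Ux,y)$ and $(x,y)$ are $\cR$-equivalent, so $\phi(Ux)$ and $\phi(x)$ differ in only finitely many digits. Thus $1_{A_k}(Ux)=1_{A_k}(x)$ for all large $k$. By dominated convergence, $(A_k)_k$ is asymptotically invariant, and Theorem~\ref{thm:JS} applies.
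\end{proof}

\begin{lemma}\label{lem:function}
If $\cR_1$ is not Schmidt, then there are finitely many Borel maps $f_s\colon X_2\to X_1$ such that $\lambda(\bigcup_s\{p_1=f_s\circ p_2\})\geq2/3$.
\end{lemma}
\begin{proof}
For $g\in K$, put $\tau_g(x,y)=(x,y+g)$ and $h(g)=\lambda(\{p_1\circ\tau_g\neq p_1\})$. By Corollary~\ref{cor:product} and Proposition~\ref{prop:central}, $h(g_n)\to0$ for every choice of $g_n\in G\cap K_n$. So there is $n$ such that $h\leq1/3$ on $G\cap K_n$.

This bound extends to $K_n$. Indeed, view $X_1$ as a Borel subset of $[0,1]$, and let $g_j\in G\cap K_n$ converge to $g\in K_n$. Translation is continuous on $L^1(X_2\times K)$, so $p_1\circ\tau_{g_j}\to p_1\circ\tau_g$ almost everywhere along a subsequence. Wherever the limit differs from $p_1$, so do all but finitely many terms. Fatou's lemma gives $h(g)\leq1/3$.

Write the points of $K$ as $(s,t)\in(\Z/2\Z)^n\times K_n$. Averaging $h$ over the Haar measure of $K_n$, we see that
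\[
p_1(x,s,t)=p_1(x,s,t')
\]
on a set of quadruples $(x,s,t,t')$ of measure at least $2/3$. Fix $t'$ for which the corresponding set of triples $(x,s,t)$ has measure at least $2/3$, and put $f_s(x)=p_1(x,s,t')$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{mthm}]
If $\cR_2$ is Schmidt, then it is stable by Lemma~\ref{lem:stable}, and (2) holds. Otherwise, Lemma~\ref{lem:function} applies also with the two decompositions interchanged. This gives a finite union of sets of the form $\{p_2=f\circ p_1\}$ and a finite union of sets of the form $\{p_1=f'\circ p_2\}$, each union having measure at least $2/3$. Some set of the first kind must meet some set of the second kind in positive measure. By Proposition~\ref{prop:iso}, $\cR_1$ and $\cR_2$ are stably isomorphic, and (1) holds.
\end{proof}

\end{document}
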